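\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}[defi]{Remark}
\newtheorem{exam}[defi]{Example}
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem*{theono}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title{Mild pro-$p$-groups as limits of fabulous Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mild pro-$p$-groups, fab pro-$p$-groups, restricted ramification, Massey products}

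\begin{abstract}
Let $p$ be any prime number. We show that a mild pro-$p$-group which leaves room for one more strongly free relation agrees, to any prescribed depth of the Zassenhaus filtration, with a mild fab Galois group $G_S^T(p)$ of a tamely ramified extension of $\Q$. A converse is also proved. In particular, mild fab Galois groups over $\Q$ exist with every Zassenhaus invariant, and they exist with only two generators. The results are unconditional and include $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime number and let $S,T$ be disjoint finite sets of prime numbers. We write $G_S^T(p)$ for the Galois group of the maximal totally real pro-$p$-extension of $\Q$ which is unramified outside $S$ and completely split at $T$, and $G_S(p)$ if $T=\varnothing$. In the \emph{tame case} $p\notin S$, class field theory shows that $G_S^T(p)$ is \emph{fab}, i.e.\ all its open subgroups have finite abelianization. Its relations are usually known only in their lowest terms.

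J.~Labute \cite{La} discovered that these lowest terms can force $G_S(p)$ to be \emph{mild}, and hence of cohomological dimension $2$. For odd $p$, A.~Schmidt \cite{Sc} proved that cohomological dimension $2$ can always be reached by enlarging $S$, for arbitrary $T$ and over any number field; see \cite{FHL} for a recent refinement. The mild groups in these results have quadratic relations. In other words, their \emph{Zassenhaus invariant}, which is the least length of a non-zero Massey product, equals $2$.

J.~G\"artner \cite{G1} used R\'edei symbols to find mild groups $G_S(2)$ with $2\in S$ and Zassenhaus invariant $3$. Assuming Leopoldt's conjecture, he also obtained a group $G_S^T(2)$ on three generators with Zassenhaus invariant $3$ which is \emph{fabulous}, i.e.\ mild and fab. Further examples with cubic relations were computed by C.~Maire \cite{Ma} and D.~Vogel \cite{Vo}. Criteria for mildness are available in every degree \cite{G2,Ef}. To our knowledge, however, all fabulous Galois groups in the literature have Zassenhaus invariant at most $3$ and at least three generators.

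These examples lead to an inverse problem: which mild relation structures occur in arithmetic? We show that, to any finite depth, there is essentially no restriction. Call a strongly free presentation \emph{extendable} if it stays strongly free after a suitable further relation is added, and let $G_{(N)}$ denote the $N$-th step of the Zassenhaus filtration of $G$.

\begin{theono}[Th.\,\ref{main}]
Let $p$ be any prime number and $H$ a finitely presented pro-$p$-group. The following are equivalent.
\begin{itemize}
\item[(i)] $H$ has an extendable strongly free presentation.
\item[(ii)] For every $N$ there is a mild pro-$p$-group $G$, of larger relation rank than $H$, with $G/G_{(N)}\cong H/H_{(N)}$.
\item[(iii)] For every $N$ there is a fabulous group $G=G_S^T(p)$ over $\Q$, with $p\notin S$, as in {\rm(ii)}.
\end{itemize}
\end{theono}

For instance, (i) holds for non-abelian free groups and for every group obtained by deleting a relation from a strongly free presentation. We deduce:

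\begin{theono}[Cor.\,\ref{dz}]
Let $d\ge3$ and $z\ge2$, or let $d=2$ and $z\ge4$. For every prime number $p$ there is a tame fabulous group $G_S^T(p)$ over $\Q$ with generator rank $d$ and Zassenhaus invariant $z$.
\end{theono}

The first theorem may be compared with M.~Ozaki's realization of all finite $p$-groups by class field towers of varying number fields \cite{Oz}, and with its version with splitting conditions \cite{MS}. Here the base field is fixed and the group is infinite. It is not hard to prescribe a finite quotient of $G_S^T(p)$, using the Scholz--Reichardt--\v{S}afarevi\v{c} construction and then cutting by Frobenius elements as in \cite{HMR}. But every ramified prime used in that construction contributes a relation, and mildness requires control of all of these relations.

We arrange that the Frobenius elements belonging to all but $d+1$ of the local relations are part of a basis. They can then be moved freely by the choice of $T$. For odd $p$ the remaining $d+1$ relations are controlled by the \v{C}ebotarev theorem. For $p=2$ quadratic reciprocity prevents this, and we compute their initial forms from the product formula instead.

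Two limitations should be stated. The groups we construct have additional relations beyond the prescribed depth, and we do not obtain complete presentations. Moreover, we prove nothing for $T=\varnothing$. Already for free $H$, that case would solve the minimal ramification problem for $p$-groups, see Remark \ref{last}.

\section{Mild pro-$p$-groups and strongly free sequences}

Let $F=F_d$ be the free pro-$p$-group on $\xi_1,\dots,\xi_d$ and let $I$ be the augmentation ideal of $\Omega=\F_p[[F]]$. The Zassenhaus filtration is $F_{(n)}=F\cap(1+I^n)$, and it is defined in the same way for any pro-$p$-group. Sending $\xi_i-1$ to $X_i$ identifies $\gr\Omega$ with $A=\F_p\langle X_1,\dots,X_d\rangle$. Then
\[
\LL=\bigoplus_{n\ge1}\LL_n=\bigoplus_{n\ge1}F_{(n)}/F_{(n+1)}
\]
is the restricted Lie subalgebra of $A$ generated by the $X_i$, and $A$ is its restricted enveloping algebra $u(\LL)$. By a \emph{form} we mean a non-zero homogeneous element of $\LL$ of degree at least $2$. The \emph{initial form} of $1\neq f\in F$ is the lowest homogeneous term of $f-1$.

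For $a\in A$ without constant term write $a=\sum_j\partial_j(a)X_j$ and $\partial a=(\partial_ja)_j\in A^d$. If $\rho=(\rho_1,\dots,\rho_m)$, $m\ge0$, is a sequence of forms and $B=A/(\rho)$, there is an exact sequence of graded left $B$-modules
\begin{equation}\label{res}
B^m\longrightarrow B^d\longrightarrow B\longrightarrow\F_p\longrightarrow0,
\end{equation}
whose first map has rows $\partial\rho_1,\dots,\partial\rho_m$.

\begin{defi}
The sequence $\rho$ is \emph{strongly free} if the first map in \eqref{res} is injective. Equivalently, the Hilbert series of $B$ is $(1-dt+\sum_it^{\deg\rho_i})^{-1}$, cf.\ \cite{An}. It is \emph{extendable} if moreover $(\rho,\theta)$ is strongly free for some form $\theta$. A presentation $F/(f_1,\dots,f_m)$ is called strongly free, or extendable, if the sequence of initial forms of the $f_i$ is. A pro-$p$-group with a strongly free presentation is \emph{mild}.
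\end{defi}

We write $h^i(G)=\dim H^i(G,\F_p)$. The following result goes back to Labute; see \cite{Fo} and \cite{G2}, Th.\,2.12.

\begin{theo}\label{mild}
Let $G=F/(f_1,\dots,f_m)$ be a strongly free presentation with initial forms $\rho$. Then $\gr\F_p[[G]]=A/(\rho)$, $h^2(G)=m$ and $\cd G\le2$. If $m\ge d$, then $G$ is not $p$-adic analytic.
\end{theo}

In particular, $G_{(n)}/G_{(n+1)}$ is the image of $\LL_n$ in $A/(\rho)$.

We need ways of producing new strongly free sequences. Any quotient of $A$ by a sequence of forms is $u(\mathfrak g)$ for a graded restricted Lie algebra $\mathfrak g$. By the Poincar\'e--Birkhoff--Witt theorem it is free, as a graded left or right module, over $u(\nn)$ for every graded restricted subalgebra $\nn\subseteq\mathfrak g$. We use this repeatedly.

\begin{lemm}\label{regular}
Let $\rho$ be strongly free and let $\omega\in\LL$ be homogeneous and non-zero in $B=A/(\rho)$. Then $\F_p[\omega]\subseteq B$ is a polynomial ring over which $B$ is free on either side. In particular $\omega$ is not a zero divisor in $B$.
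\end{lemm}

\begin{proof}
The restricted subalgebra generated by $\omega$ has enveloping algebra $\F_p[\omega]$, which is a polynomial ring or a truncated polynomial ring. By \eqref{res}, $\F_p$ has a free resolution of finite length over it. This excludes the truncated case.
\end{proof}

Let $A$ act on $\LL$ by $X_i\cdot\theta=[X_i,\theta]$. For $\omega\in\LL$ we then have $\omega\cdot\theta=[\omega,\theta]$. If $\theta$ vanishes in a quotient $C$ of $A$, the rule $\partial(ab)=a\,\partial b$, valid for $b$ without constant term, gives
\begin{equation}\label{chain}
\partial(c\cdot\theta)=c\,\partial\theta\quad\text{in }C^d\qquad(c\in A).
\end{equation}
Elements $c_i$ are \emph{left independent in $C$} if $\sum a_ic_i=0$ with $a_i\in C$ implies that all $a_i$ vanish. The lifting argument in the next proof is modelled on \cite{St}.

\begin{lemm}\label{subst}
Let $(\rho,\theta_1,\dots,\theta_s)$ be strongly free with quotient algebra $C$. For each $j$ let $(c_{jk})_k$ be a finite, possibly empty, family of homogeneous elements of $A$ which is left independent in $C$. Then the sequence consisting of $\rho$ and all $c_{jk}\cdot\theta_j$ is strongly free. In particular, subsequences of strongly free sequences are strongly free.
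\end{lemm}

\begin{proof}
Let $B=u(\mathfrak g)$ be the quotient of $A$ by the new sequence and $J$ the first map in \eqref{res}. We have $C=B/\nn B$ for a graded restricted ideal $\nn\subseteq\mathfrak g$. By \eqref{chain}, the reduction of $J$ to $C$ has rows $\partial\rho_i$ and $c_{jk}\,\partial\theta_j$, so it is injective. Thus $J$ is a map of free graded left $u(\nn)$-modules which is injective modulo $\nn$. It takes a homogeneous basis to part of a basis, and is therefore injective.
\end{proof}

The next lemma is a variant of the fact that a strongly free sequence generates a free ideal, cf.\ \cite{HL}.

\begin{lemm}\label{indep}
Let $(\rho,\theta)$ be strongly free with quotient algebra $B$. Let $K\ge1$ and $\alpha=X_1^K\cdot\theta$.
\begin{itemize}
\item[(i)] $\dim B_j\to\infty$ as $j\to\infty$.
\item[(ii)] $(\rho,\alpha)$ is strongly free.
\item[(iii)] If $b_1,\dots,b_k\in A$ are homogeneous of degree $<K$ and $\F_p$-linearly independent in $B$, then the $b_i\cdot\theta$ are left independent in $C=A/(\rho,\alpha)$.
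\end{itemize}
\end{lemm}

\begin{proof}
By Lemma \ref{regular} for $\omega=X_1$, the Hilbert series of $B$ is $Q(t)/(1-t)$, where $Q$ has non-negative integer coefficients. It is also the inverse of a polynomial of degree at least $2$. So $Q$ is not a polynomial, which gives (i). Statement (ii) follows from Lemmas \ref{regular} and \ref{subst}.

For (iii) write $B=C/\nn C$, where $\nn$ is the restricted ideal generated by $\theta$, and let $\mathfrak m$ be the augmentation ideal of $u(\nn)$. The sequence \eqref{res} for $(\rho,\alpha)$ is a free resolution of $\F_p$ over $u(\nn)$. Modulo $\nn$ its first map has rows $\partial\rho_i$ and $X_1^K\partial\theta$ in $B^d$, so it remains injective. Hence $\operatorname{Tor}_2^{u(\nn)}(\F_p,\F_p)=0$. Therefore $\mathfrak m$ is a free left $u(\nn)$-module on any homogeneous lift of a basis of $\mathfrak m/\mathfrak m^2$.

Let $b$ be a linear combination of the $b_i$ with $b\cdot\theta\in\mathfrak m^2$. In $A$ we then have $b\cdot\theta\in(\rho,\theta)^2+(\rho,\alpha)$. Applying $\partial$ and passing to $B^d$ gives
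\[
b\,\partial\theta\in\sum_iB\,\partial\rho_i+BX_1^K\partial\theta .
\]
So $b\in BX_1^K$, and $b=0$ in $B$ for degree reasons. Thus the $b_i\cdot\theta$ are part of a basis of $\mathfrak m$, and so they are left independent in $u(\nn)$. Since $C$ is a free right $u(\nn)$-module, they are left independent in $C$.
\end{proof}

\begin{prop}\label{many}
Let $\rho$ be extendable and $k\ge1$. For all sufficiently large $n$ there are forms $\upsilon_1,\dots,\upsilon_k$ of degree $n$ such that $(\rho,\upsilon_1,\dots,\upsilon_k)$ is strongly free. In particular, the image of $\LL_n$ in $A/(\rho)$ has dimension at least $k$.
\end{prop}

\begin{proof}
In Lemma \ref{indep} choose $b_1,\dots,b_k$ of one degree $j$, let $K>j$ be arbitrary and put $\upsilon_i=(b_i\cdot\theta)\cdot\alpha$. Now apply Lemma \ref{subst}. The last statement follows by comparing Hilbert series in degree $n$.
\end{proof}

The following forms will be the initial forms of the $d+1$ exceptional local relations.

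\begin{prop}\label{data}
Let $\rho$ be extendable. For all sufficiently large $e$ there are a form $\alpha$ of degree $e$ and homogeneous elements $c_0,\dots,c_d\in A$ of degree $<e$ such that
\[
(\rho,\ c_0\cdot\alpha,\ \dots,\ c_d\cdot\alpha)
\]
is strongly free and extendable, and such that the following holds.
\begin{itemize}
\item[(i)] If $p$ is odd, all $c_j$ are forms.
\item[(ii)] If $p=2$, then $c_i\in X_iA$ for $1\le i\le d$, and $c_0$ and $\gamma=c_1+\dots+c_d$ are forms with $\deg\gamma<\deg c_0$.
\end{itemize}
\end{prop}

\begin{proof}
We use the notation of Lemma \ref{indep}, with $K$ large. By Lemma \ref{subst} it suffices to find $c_0,\dots,c_d$ and one further homogeneous element $c_{d+1}$, all independent of $K$, which are left independent in $C$. For odd $p$ this is immediate from Lemma \ref{indep}.

Let $p=2$ and put $X_0=1$. For some $j\ge2$ choose $b_1,\dots,b_d$ of degree $j$ and $b_0$ of degree $j+1$, linearly independent in $B$. Put
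\[
\beta_i=X_i\cdot\theta,\qquad \beta_i'=b_i\cdot\theta,\qquad
\gamma=\sum_{i=0}^d[\beta_i,\beta_i'].
\]
Then $\gamma\in\LL$ is homogeneous. Write $\gamma=\sum_{i=1}^dX_i\gamma_i$ and set $c_i=X_i\gamma_i$. Choose $b',b''$ of degree $>\deg\gamma$, linearly independent in $B$, and set $c_0=b'\cdot\theta$, $c_{d+1}=b''\cdot\theta$. For large $K$, the $\beta_i$, the $\beta_i'$, $c_0$ and $c_{d+1}$ are together left independent in $C$.

Suppose that $\sum_{i=0}^{d+1}a_ic_i=0$ in $C$. On elements of $A$ without constant term define a map to $C$ by $D(\sum_{i=1}^dX_ig_i)=\sum_{i=1}^da_iX_ig_i$. It satisfies $D(gh)=D(g)h$, so the relation reads
\[
\sum_{i=0}^d\bigl(D(\beta_i)\beta_i'-D(\beta_i')\beta_i\bigr)+a_0c_0+a_{d+1}c_{d+1}=0 .
\]
Hence $a_0=a_{d+1}=0$ and all $D(\beta_i)$ vanish. In particular $D(\theta)=0$, and for $1\le i\le d$ we get $0=D(X_i\theta-\theta X_i)=a_iX_i\theta$. By Lemma \ref{regular}, $a_i=0$.
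\end{proof}

\section{Tamely ramified pro-$p$-extensions of $\Q$}

From now on $S$ is a finite set of prime numbers $\equiv1\bmod p$. Let $\Gamma_S$ be the Galois group of the maximal pro-$p$-extension of $\Q$ unramified outside $S\cup\{\infty\}$. For odd $p$ it equals $G_S(p)$. For $p=2$, the group $G_S(2)$ is the quotient of $\Gamma_S$ by the normal closure of a complex conjugation.

For $l\in S$ choose a generator $\tau_l$ of an inertia group at $l$ in the maximal pro-$p$-extension of $\Q$, and a Frobenius element $\sigma_l$ in the corresponding decomposition group. We normalize $\sigma_l$ to act trivially on the subfield of degree $p$ of $\Q(\mu_l)$. Let $E_S$ be the free pro-$p$-group on $x_l$, $l\in S$, mapped onto $\Gamma_S$ by $x_l\mapsto\tau_l$. Let $y_l\in E_S$ lift $\sigma_l$ and put
\[
r_l=x_l^{\,l}\,y_l\,x_l^{-1}y_l^{-1}.
\]
For $p=2$ let $y_\infty$ lift a complex conjugation and put $r_\infty=y_\infty^2$.

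\begin{theo}[Koch, \cite{Ko}, \S11.4]\label{koch}
The map $E_S\to\Gamma_S$ is a minimal presentation, and its kernel $R_S$ is the closed normal subgroup generated by the $r_l$, $l\in S$.
\end{theo}

Let $V_S=E_S/(E_S)_{(2)}$ and let $(\chi_l)$ be the basis of characters dual to $(x_l)$. Thus $\chi_l$ cuts out the field of degree $p$ in $\Q(\mu_l)$, and $\chi_l(y_l)=0$. We call $\Lambda_S=(\chi_{l'}(y_l))_{l,l'}$ the \emph{linking matrix}; its rows are the classes of the $y_l$ in $V_S$. For $p=2$ we have $\chi_l(y_\infty)=1$ if and only if $l\equiv3\bmod4$.

When $S$ is enlarged to $S'$, we choose the elements $y_v\in E_{S'}$ of the old places so that they lift those in $E_S$, under the projection which kills the new generators. This is possible because the new $\tau_q$ generate $\ker(\Gamma_{S'}\to\Gamma_S)$ as a normal subgroup. Unless we say otherwise, homomorphisms on $E_S$ are extended to $E_{S'}$ through this projection.

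\begin{lemm}\label{recip}
Let $p=2$. Then $\prod_{v\in S\cup\{\infty\}}r_v\in R_S^2[R_S,E_S]$. Consequently, $R_S$ is normally generated by the $r_v$, $v\in S\cup\{\infty\}$, with any one of them omitted.
\end{lemm}

\begin{proof}
Transgression makes $R_S/R_S^2[R_S,E_S]$ dual to $H^2(\Gamma_S,\F_2)$. The word $r_v$ is the single relation in a minimal presentation of the local pro-$2$ Galois group at $v$. So its value on a cohomology class is the local invariant at $v$ of the associated element of $\operatorname{Br}(\Q)[2]$. These invariants vanish outside $S\cup\{\infty\}$ and have sum zero.
\end{proof}

\begin{lemm}\label{adjoin}
Let $M\ge2$, $n\ge1$, and let $\psi:E_S\to F$ be a surjection with $\psi(R_S)\subseteq F_{(n+1)}$. Let $b\in V_S$ and $u\in F$ have the same image in $\LL_1$. Then there is a prime $q\notin S$ such that, for suitable $\tau_q$ and $\sigma_q$,
\[
\psi(y_q)\equiv u\bmod F_{(n+1)},\qquad \chi_l(y_q)=\chi_l(b)\quad(l\in S).
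\]
\begin{itemize}
\item[(i)] If $p$ is odd, we can have $q\equiv1\bmod p^M$ and prescribe the values $\chi_q(y_l)$, $l\in S$, arbitrarily.
\item[(ii)] If $p=2$, we can prescribe $q$ in $(\Z/2^M\Z)^\times$, and $\chi_q(y_l)=\chi_l(b)$ for all $l\in S$ with $l\equiv1\bmod4$.
\end{itemize}
\end{lemm}

\begin{proof}
Since $\psi$ maps $(E_S)_{(2)}$ onto $F_{(2)}$, some $f\in E_S$ has class $b$ and satisfies $\psi(f)=u$. The open normal subgroup $(E_S)_{(2)}\cap\psi^{-1}(F_{(n+1)})$ contains $R_S$ and defines a finite $p$-extension $L|\Q$. As $L$ is unramified at $p$, it is linearly disjoint from $\Q(\mu_{p^M})$. By the \v{C}ebotarev theorem we can prescribe $q\bmod p^M$ and require its Frobenius in $L$ to be $f$. The last assertion in (ii) is quadratic reciprocity.

Let $p$ be odd. The field $L'=L(\mu_{p^M})$ is nilpotent over $\Q$, whereas $\Q(\mu_p,\sqrt[p]{a})$ is not nilpotent for $a\in\Q^\times\setminus\Q^{\times p}$. So the primes of $S$ are independent in $L'^\times/L'^{\times p}$. Applying the \v{C}ebotarev theorem to $L'(\sqrt[p]{l}:l\in S)$, we can also prescribe the $p$-th power residue symbols of all $l\in S$ at a prime above $q$. These are the values $\chi_q(y_l)$ for a suitable $\tau_q$.
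\end{proof}

The set $T$ enters only through the next lemma.

\begin{lemm}\label{cut}
Let $G_S(p)=E/(s_1,\dots,s_k)$ with $E$ free of finite rank, let $\phi:E\to F$ be surjective, and let $f_1,\dots,f_m\in F$ and $N\ge2$. Then there is a finite set $T$, disjoint from $S$, such that
\[
G_S^T(p)\cong F/\bigl(f_1',\dots,f_m',\phi'(s_1),\dots,\phi'(s_k)\bigr),
\]
where $f_i'\equiv f_i\bmod F_{(N)}$ and $\phi':E\to F$ is a homomorphism with $\phi'\equiv\phi\bmod F_{(N)}$.
\end{lemm}

\begin{proof}
Choose a basis of $E$ consisting of lifts $\tilde\xi_i$ of the $\xi_i$ and of elements $z_j\in\ker\phi$, and choose lifts $\tilde f_i$ of the $f_i$. By the \v{C}ebotarev theorem there are distinct primes outside $S$ whose Frobenius elements have lifts $z_j'\equiv z_j$ and $\tilde f_i'\equiv\tilde f_i\bmod E_{(N)}$. Let $T$ consist of these primes. The $\tilde\xi_i$ and $z_j'$ again form a basis of $E$. Put $\phi'(\tilde\xi_i)=\xi_i$, $\phi'(z_j')=1$ and $f_i'=\phi'(\tilde f_i')$.
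\end{proof}

\section{Scholz extensions and reciprocity}

\begin{defi}
Let $M\ge2$ and $p^M>n$. A \emph{Scholz pair} of rank $d$, depth $n$ and level $M$ consists of a finite set $S$ of primes $\equiv1\bmod p^M$ and a surjection $\psi:E_S\to F_d$ such that $\psi(y_v)\in(F_d)_{(n)}$ for all $v\in S$, and also for $v=\infty$ if $p=2$.
\end{defi}

For such a pair we have $\psi(R_S)\subseteq F_{(n+1)}$, so Lemma \ref{adjoin} applies. The next proposition is in substance due to Scholz, Reichardt and \v{S}afarevi\v{c}; see \cite{Se}, Ch.\,2, \cite{NSW}, \S9.6, and, for bounds in the case $p=2$, \cite{Sd}. We include a proof because it is essential for us that the bound does not depend on $M$.

\begin{prop}\label{scholz}
For $d\ge1$ and $n\ge2$ there is a number $s(d,n)$ such that, for every $M\ge2$ with $p^M>n$, there is a Scholz pair of rank $d$, depth $n$ and level $M$ with $\#S\le s(d,n)$.
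\end{prop}

\begin{proof}
For $n=2$, Lemma \ref{adjoin} yields $d$ primes with linking matrix zero, and we take $\psi$ to be an isomorphism. We pass from $n$ to $n+1$, for all $d$ at once. For a pair of depth $n$ let $\epsilon_v\in\LL_n$ be the class of $\psi(y_v)$, and let $\bar x_l\in\LL_1$ be the class of $\psi(x_l)$.

For $p=2$ we first show that there is a pair of rank $d$ and depth $n$ with
\begin{equation}\label{obstr}
\sum_{l\in S}\bar x_l\otimes\epsilon_l=0,\qquad\epsilon_\infty=0 .
\end{equation}
This is \v{S}afarevi\v{c}'s shrinking argument. Start with a pair of rank $kd$, where $k=2(n+1)d^{n+1}$, and label the generators $\xi_{ji}$ with $j\le k$, $i\le d$. For $z\in\{0,1\}^k$ compose $\psi$ with the map $\xi_{ji}\mapsto\xi_i^{z_j}$ to $F_d$. For this composite, \eqref{obstr} amounts to $d^{n+1}$ homogeneous equations of degree $n+1$ and $d^n$ homogeneous equations of degree $n$ in $z\in\F_2^k$. By the Chevalley--Warning theorem there is a solution $z\ne0$, and then the composite is surjective.

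Now let $p$ be arbitrary, and take a pair of rank $d$ and depth $n$, satisfying \eqref{obstr} if $p=2$. Write $\epsilon_l=\sum_j\lambda_{lj}\omega_j$ in a basis $(\omega_j)$ of $\LL_n$. We successively adjoin primes $q_j\equiv1\bmod p^M$ such that
\[
\psi(y_{q_j})\in F_{(n+1)},\qquad \chi_{q_j}(y_l)=\lambda_{lj}\quad(l\in S),\qquad \chi_{q_i}(y_{q_j})=0\quad\text{for all }i,j.
\]
For odd $p$ apply Lemma \ref{adjoin} with $b=0$, $u=1$. For $p=2$ apply it with $b=\sum_{l\in S}\lambda_{lj}x_l$, $u=1$, which is permitted by \eqref{obstr}. Finally extend $\psi$ by sending $x_{q_j}$ to an element of $F_{(n)}$ of class $-\omega_j$, instead of to $1$. Modulo $F_{(n+1)}$ this changes $\psi(f)$ by the central element $-\sum_j\chi_{q_j}(f)\omega_j$. We obtain a pair of depth $n+1$, having added at most $d^n$ primes.
\end{proof}

\begin{lemm}\label{span}
In Proposition \ref{scholz}, at the cost of replacing $s(d,n)$ by $2s(d,n)$, we may assume that the $y_l$, $l\in S$, span the kernel $W$ of the map $V_S\to\LL_1$ induced by $\psi$.
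\end{lemm}

\begin{proof}
The row space of $\Lambda_S$ lies in $W$. If some $b\in W$ is not in it, adjoin a prime $q\equiv1\bmod p^M$ with this $b$ and with $u=1$. We can arrange that the new column $(\chi_q(y_l))_{l\in S}$ is not in the column space of $\Lambda_S$. For odd $p$ it can be prescribed. For $p=2$ this is automatic, since $\Lambda_S$ is symmetric and the new column is the transpose of $b$. So the rank of the linking matrix grows by $2$, while $\dim W$ grows by $1$. The process stops after at most $s(d,n)$ steps.
\end{proof}

We come to the main arithmetic result.

\begin{theo}\label{arith}
Let $\alpha,c_0,\dots,c_d$ be as in Proposition \ref{data}, let $w\in F$ have initial form $\alpha$, and put $n=2e$, where $e=\deg\alpha$. Let $M\ge2$ with $p^M>n$. Then there are a set $S$ with $\#S\le2s(d,n)+d+1$, a subset $S_0$ of primes $\equiv1\bmod p^M$, primes $v_0,\dots,v_d\in S\setminus S_0$, and a free quotient $E$ of $E_S$, with the following properties.
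\begin{itemize}
\item[(a)] $G_S(p)=E/(r_l:l\in S_0\cup\{v_0,\dots,v_d\})$.
\item[(b)] $E$ has a basis consisting of the $y_l$, $l\in S_0$, and of $d+1$ elements $t_0,\dots,t_d$ taken from the $x_l$.
\item[(c)] There is a character $\chi:E\to\F_p$ with $\chi(x_l)=1$ for all $l\in S$ and $\chi(y_l)=0$ for all $l\in S_0$.
\item[(d)] Define $\phi_0:E\to F$ by $t_0\mapsto w$, $t_i\mapsto\xi_i$ for $i\ge1$, and $y_l\mapsto1$ for $l\in S_0$. Then $\phi_0(r_{v_j})$ has initial form $\pm c_j\cdot\alpha$ for $0\le j\le d$.
\end{itemize}
\end{theo}

\begin{proof}
Let $(S_1,\psi)$ be a Scholz pair of rank $d$, depth $n$ and level $M$ as in Lemma \ref{span}. After composing $\psi$ with an automorphism of $F$, we have $\psi(x_{l_i})=\xi_i$ for some $l_1,\dots,l_d\in S_1$. Let $\kappa_i$ be the composite of $\psi$ with the character dual to $\xi_i$. The matrix $\Lambda_{S_1}$ has corank $d$, and the $\kappa_i$ span the characters of $E_{S_1}$ that kill all $y_l$, $l\in S_1$.

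\smallskip
\emph{Construction for odd $p$.} Adjoin primes $q_0,\dots,q_d$ by Lemma \ref{adjoin} with $b=0$, in such a way that $\psi(y_{q_j})$ has initial form $c_j$. Choose the columns $(\chi_{q_j}(y_l))_{l\in S_1}$, $j<d$, to span a complement of the column space of $\Lambda_{S_1}$. Choose the last column so that
\[
\chi=\sum_{l\in S}\chi_l,\qquad S=S_1\cup\{q_0,\dots,q_d\},
\]
kills $y_l$ for all $l\in S_1$. Put $S_0=S_1$, $v_j=q_j$ and $\mathcal Y=(y_l)_{l\in S_0}$. The family $\mathcal Y$ is linearly independent in $V_S$.

\smallskip
\emph{Construction for $p=2$.} Adjoin a prime $q_0\equiv3\bmod4$ with $b=0$, such that $\psi(y_{q_0})$ has initial form $c_0$. Then adjoin a prime $q'\equiv3\bmod4$ with $b=\sum_{l'\in S_1}y_{l'}$, such that $\psi(y_{q'})$ has initial form $\gamma$. Put $S=S_1\cup\{q_0,q'\}$ and $\chi=\sum_{l\in S}\chi_l$. For $l\in S_1$ we have $\chi_{q_0}(y_l)=0$ and
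\[
\chi_{q'}(y_l)=\sum_{l'\in S_1}\chi_l(y_{l'})=\sum_{l'\in S_1}\chi_{l'}(y_l),
\]
so $\chi(y_l)=0$. Also $y_\infty=x_{q_0}+x_{q'}$ in $V_S$, so $\chi(y_\infty)=0$.

Put $S_0=S_1\setminus\{l_1,\dots,l_d\}$, $v_0=q_0$, $v_i=l_i$ and $\mathcal Y=(y_v)_{v\in S_0\cup\{\infty\}}$. Again $\mathcal Y$ is linearly independent in $V_S$. Indeed, suppose that $\sum_{l\in S_0}\mu_ly_l=0$ in $V_{S_1}$. By the symmetry of $\Lambda_{S_1}$, the character $\sum\mu_l\chi_l$ is a combination of the $\kappa_i$. It kills all $x_{l_i}$, so it is zero. Finally, $y_\infty$ is non-zero in $V_S$ and zero in $V_{S_1}$.

\smallskip
\emph{Proof of} (a)--(c). Put $t_0=x_{q_0}$ and $t_i=x_{l_i}$. In both cases $\mathcal Y$ has $\#S-d-1$ members. The characters $\kappa_1,\dots,\kappa_d,\chi$ kill $\mathcal Y$, and their values on $t_0,\dots,t_d$ form an invertible matrix. Hence $\mathcal Y$ and the $t_i$ form a basis of $E_S$. Let $E=E_S$ for odd $p$ and $E=E_S/(y_\infty)$ for $p=2$. Then (b) and (c) hold. Statement (a) follows from Theorem \ref{koch} and, for $p=2$, from Lemma \ref{recip} with $r_{q'}$ omitted.

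\smallskip
\emph{Proof of} (d). We linearize in $w$. Let $P=(\Omega/I^n)\rtimes(F/F_{(n)})$, with product $(a,f)(a',f')=(a+fa',ff')$, and define $\Psi:E_S\to P$ by
\[
t_0\mapsto(1,1),\qquad t_i\mapsto(0,\xi_i)\quad(i\ge1),\qquad y\mapsto(0,1)\quad(y\in\mathcal Y).
\]
Checking on the basis, we see that the second component of $\Psi$ is $\psi\bmod F_{(n)}$, and that the first component modulo $I$ is $\chi-\sum_i\kappa_i$. In particular $\Psi$ restricts to a conjugation-equivariant homomorphism $\delta:R_S\to\Omega/I^n$.

Since $n=2e$, the group $F_{(e)}/F_{(n)}$ is an $\Omega/I^n$-module under conjugation. So $(a,f)\mapsto(a\cdot w)f$ is a homomorphism $P\to F/F_{(n)}$, and its composite with $\Psi$ is $\phi_0\bmod F_{(n)}$. If $a$ has lowest homogeneous term $c$, of degree $k<e$, then $a\cdot w$ lies in $F_{(e+k)}$ and has class $c\cdot\alpha$. It therefore suffices to show that $\delta(r_{v_j})$ has lowest term $\pm c_j$.

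For $q\in S\setminus S_1$ we have $\Psi(x_q)=(g_q,1)$ with $g_q\equiv1\bmod I$. As $q\equiv1\bmod p$, this gives
\begin{equation}\label{new}
\delta(r_q)=(1-\psi(y_q))\,g_q .
\end{equation}
This settles the case of odd $p$, and the case $j=0$ for $p=2$.

It remains to treat $l_1,\dots,l_d$ for $p=2$. Write $\Psi(y_{l_i})=(h_i,1)$. Since $\xi_i^{\,l_i-1}\in F_{(n)}$, we have
\[
\delta(r_{l_i})=(\xi_i-1)h_i .
\]
Clearly $\delta(r_\infty)=0$. For $l\in S_0$ and $\Psi(x_l)=(a,f)$ we get $\delta(r_l)=(1+f+\dots+f^{l-2})a=0$, because the sum is divisible by $(f-1)^{2^M-1}\in I^n$. By Lemma \ref{recip}, $\sum_v\delta(r_v)$ lies in $\sum_vI\,\delta(r_v)$. Hence
\[
\sum_{i=1}^d\lambda_i(\xi_i-1)h_i=\lambda_0\,\delta(r_{q_0})+\lambda'\,\delta(r_{q'}),
\qquad \lambda_0,\dots,\lambda_d,\lambda'\in1+I .
\]
By \eqref{new}, the right side has lowest term $\gamma$. Let $k$ be the least degree occurring in any $h_i$, and let $\bar h_i$ be the component of $h_i$ in degree $k$. Then $k+1\le\deg\gamma<n$, and the left side has the non-zero lowest term $\sum_iX_i\bar h_i$. Thus $\sum_iX_i\bar h_i=\gamma$. Comparing first letters gives $X_i\bar h_i=c_i$, as required.
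\end{proof}

\begin{rema}
For $p=2$ the last step recovers Massey products at the primes $l_i$, in arbitrary length, from a single Frobenius element at $q'$. It plays the role that the symmetry of the R\'edei symbol has in length three, cf.\ \cite{G1}, \S4.
\end{rema}

\section{Fabulous groups with prescribed Massey products}

\begin{theo}\label{main}
Let $p$ be any prime number and $H$ a finitely presented pro-$p$-group. The following are equivalent.
\begin{itemize}
\item[(i)] $H$ has an extendable strongly free presentation.
\item[(ii)] For every $N$ there is a mild pro-$p$-group $G$ with $h^2(G)>h^2(H)$ and $G/G_{(N)}\cong H/H_{(N)}$.
\item[(iii)] For every $N$ there are disjoint finite sets of primes $S,T$ with $p\notin S$ such that $G=G_S^T(p)$ is fabulous, $h^2(G)>h^2(H)$ and $G/G_{(N)}\cong H/H_{(N)}$.
\end{itemize}
The groups in {\rm(iii)} have cohomological dimension $2$ and are not $p$-adic analytic.
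\end{theo}

\begin{proof}
(i)$\Rightarrow$(iii). Let $H=F/(f_1,\dots,f_m)$ have the extendable sequence of initial forms $\rho$. We make the following choices, in this order.
\begin{itemize}
\item[(1)] Choose $\alpha$ and $c_j$ by Proposition \ref{data}, with $e=\deg\alpha$ larger than $N$ and all $\deg\rho_i$. Put $\rho^+=(\rho,c_0\cdot\alpha,\dots,c_d\cdot\alpha)$, $n=2e$ and $s=2s(d,n)+d+1$.
\item[(2)] Apply Proposition \ref{many} to $\rho^+$. Choose $n'\ge n$ such that the image of $\LL_{n'}$ in $A/(\rho^+)$ has more than $s$ elements. Then choose $n''>n'$ and $s$ forms of degree $n''$ which extend $\rho^+$ to a strongly free sequence.
\item[(3)] Choose $M\ge2$ with $p^M>2n''$, and apply Theorem \ref{arith}.
\end{itemize}
Since $\#S_0\le s$, we can assign distinct forms $\upsilon_l$ from (2) to the primes $l\in S_0$. Let $u_l\in F$ have initial form $\upsilon_l$.

The group $H_0=F/(f_i,\phi_0(r_{v_j}))$ is mild, with initial forms $\rho^+$ up to sign. By Theorem \ref{mild}, the image of $F_{(n')}$ in $\bar H=H_0/(H_0)_{(n'+1)}$ has more than $s$ elements. So there is a $g\in F_{(n')}$ such that $\phi_0(x_l)g\ne1$ in $\bar H$ for all $l\in S_0$. Define a surjection $\phi:E\to F$ by
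\[
\phi(t_i)=\phi_0(t_i)\,g,\qquad\phi(y_l)=u_l\quad(l\in S_0).
\]
Modulo $F_{(n'+1)}$, the element $g$ is central of order dividing $p$. Checking on the basis gives $\phi(x)\equiv\phi_0(x)g^{\chi(x)}\bmod F_{(n'+1)}$ for all $x\in E$. In particular,
\[
\phi(x_l)\equiv\phi_0(x_l)g,\qquad\phi(r_{v_j})\equiv\phi_0(r_{v_j})\quad\bmod F_{(n'+1)} .
\]
Lemma \ref{cut}, with precision $n''+1$, now provides a set $T$ such that
\[
G=G_S^T(p)=H_1/\bigl(\phi'(r_l):l\in S_0\bigr),\qquad H_1=F/\bigl(f_i',\phi'(r_{v_j})\bigr).
\]
Here $H_1$ is mild with initial forms $\rho^+$ up to sign, and $H_1/(H_1)_{(n'+1)}=\bar H$.

Let $l\in S_0$. The element $\phi'(x_l)$ is non-trivial in $\bar H$. By Theorem \ref{mild}, its image in $H_1$ has a lift $w_l\in F$ whose initial form $\omega_l$ has degree at most $n'$ and is non-zero in $A/(\rho^+)$. In the presentation of $G$ we may replace $\phi'(r_l)$ by
\[
w_l^{\,l-1}\cdot w_l\,\phi'(y_l)\,w_l^{-1}\phi'(y_l)^{-1}.
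\]
The first factor lies in $F_{(p^M)}\subseteq F_{(2n'')}$, and $\phi'(y_l)$ has initial form $\upsilon_l$. So this relation has class $[\omega_l,\upsilon_l]=\omega_l\cdot\upsilon_l$ in degree $\deg\omega_l+n''$.

As $\deg\omega_l<n''$, the element $\omega_l$ remains non-zero in $A/(\rho^+,(\upsilon_l)_{l\in S_0})$. By Lemma \ref{regular} it is not a zero divisor there. By Lemma \ref{subst}, the sequence
\[
\bigl(\rho,\ c_0\cdot\alpha,\dots,c_d\cdot\alpha,\ (\omega_l\cdot\upsilon_l)_{l\in S_0}\bigr)
\]
is strongly free. Hence $G$ is mild and $h^2(G)=m+d+1+\#S_0$. We have $f_i'\equiv f_i\bmod F_{(N)}$, and all other relations lie in $F_{(N)}$. Therefore $G/G_{(N)}\cong H/H_{(N)}$. Since $p\notin S$, the abelianization of any open subgroup of $G$ is a quotient of a ray class group, so $G$ is fab.

\smallskip
(iii)$\Rightarrow$(ii) is clear.

\smallskip
(ii)$\Rightarrow$(i). Let $H=F/R$ be a minimal presentation and $m=h^2(H)$. Choose $N\ge2$ with $R\cap F_{(N)}\subseteq R^p[R,F]$, and take $G$ as in (ii). After applying an automorphism of $F$, we may assume that $G=F/R'$ with $R'F_{(N)}=RF_{(N)}$, where $R'$ has a strongly free system of normal generators $s_1,\dots,s_k$, $k>m$.

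Let $s_1,\dots,s_j$ be those of degree $<N$. They normally generate $RF_{(N)}/F_{(N)}$. None of them is redundant for this purpose, since omitting one would change the Hilbert series in Theorem \ref{mild} below degree $N$. Hence
\[
j=\dim RF_{(N)}/R^p[R,F]F_{(N)}=m .
\]
Choose $f_i\in R$ with $f_i\equiv s_i\bmod F_{(N)}$ for $i\le m$. By the choice of $N$ they normally generate $R$. They have the same initial forms as $s_1,\dots,s_m$, and the initial form of $s_{m+1}$ extends this sequence.

Finally, a non-trivial fab group has $h^2\ge h^1\ge1$, so the last assertion follows from Theorem \ref{mild}.
\end{proof}

\begin{coro}\label{trunc}
\begin{itemize}
\item[(i)] Let $H$ have a strongly free presentation with a relation of degree at least $N$. Then $H/H_{(N)}\cong G/G_{(N)}$ for some tame fabulous group $G=G_S^T(p)$.
\item[(ii)] Let $d\ge2$. Every finite $p$-group generated by $d$ elements is a quotient of a tame fabulous group $G_S^T(p)$ of generator rank $d$.
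\end{itemize}
\end{coro}

\begin{proof}
For (i), delete that relation and apply Theorem \ref{main}. For (ii), apply the theorem to $H=F_d$, whose empty sequence of relations is extended by $[X_1,X_2]$.
\end{proof}

The Zassenhaus invariant of a minimally presented group $F/R$ is the largest $z$ with $R\subseteq F_{(z)}$. By a theorem of Morishita and Vogel (see \cite{G1}, \S2), the $z$-fold Massey product is then given, up to sign, by the coefficients of the relations in degree $z$. So Theorem \ref{main} realizes every extendable sequence of forms of degree $z$ as the $z$-fold Massey product of a fabulous Galois group over $\Q$, the product being zero on the additional relations.

To obtain such sequences we use Anick's criterion (\cite{An}, \S3). Order the words of equal length lexicographically with $X_1>\dots>X_d$. A sequence is strongly free if none of its leading words is a factor of another, and no non-empty proper prefix of a leading word is a suffix of a leading word.

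\begin{coro}\label{dz}
Let $d\ge3$ and $z\ge2$, or let $d=2$ and $z\ge4$. For every prime number $p$ there is a tame fabulous group $G_S^T(p)$ with generator rank $d$ and Zassenhaus invariant $z$.
\end{coro}

\begin{proof}
For $d\ge3$ take
\[
\rho_1=[\cdots[[X_1,X_3],X_3],\dots,X_3],\qquad\theta=[X_2,X_3],
\]
with leading words $X_1X_3^{z-1}$ and $X_2X_3$. For $d=2$ take
\[
\rho_1=[X_1,[\cdots[X_1,X_2],\dots,X_2]],\qquad\theta=[[X_1,[X_1,X_2]],[X_1,X_2]],
\]
with leading words $X_1^2X_2^{z-2}$ and $X_1^2X_2X_1X_2$. In both cases $(\rho_1,\theta)$ is strongly free. Apply Theorem \ref{main}, with $N>z$, to a one-relator group whose relation has initial form $\rho_1$.
\end{proof}

\begin{exam}
Let $p$ be odd and let $H$ be a Demu\v{s}kin group of rank $d\ge4$, such as the maximal pro-$p$ Galois group of $\Q_p(\mu_p)$. In a suitable basis its relation has initial form
\[
[X_1,X_d]+[X_2,X_3]+\dots+[X_{d-2},X_{d-1}],
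\]
with leading word $X_1X_d$. This is extended by $[X_1,X_2]$. Thus for every $N$ there is a fabulous Galois group over $\Q$, unramified at $p$, which agrees with $H$ modulo the $N$-th step of the Zassenhaus filtration.
\end{exam}

\begin{rema}\label{last}
For odd $p$ and $S$ as in Section 3, the group $G_S(p)$ has generator rank $\#S$. So Corollary \ref{trunc}(ii) with $T=\varnothing$ would realize every finite $p$-group on $d$ generators over $\Q$ with at most $d$ ramified primes. This is the minimal ramification problem, cf.\ \cite{KS}. To our knowledge it is open, and our method does not settle it.
\end{rema}

\begin{thebibliography}{99}

\bibitem{An} D.~Anick, \emph{Non-commutative graded algebras and their Hilbert series}, J. Algebra 78 (1982).

\bibitem{Ef} I.~Efrat, \emph{Mild pro-$p$ groups and ordered monoids}, arXiv:2604.25789.

\bibitem{FHL} J.~Feuerpfeil, O.~Hamza, D.~Lim, \emph{Tame Galois groups, linking numbers and mildness}, arXiv:2606.01083.

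\bibitem{Fo} P.~Forr\'e, \emph{Strongly free sequences and pro-$p$-groups of cohomological dimension $2$}, J. reine angew. Math. 658 (2011).

\bibitem{G1} J.~G\"artner, \emph{R\'edei symbols and arithmetical mild pro-$2$-groups}, arXiv preprint, March 2013.

\bibitem{G2} J.~G\"artner, \emph{Higher Massey products in the cohomology of mild pro-$p$-groups}, J. Algebra 422 (2015); arXiv:1212.2118.

\bibitem{HMR} F.~Hajir, C.~Maire, R.~Ramakrishna, \emph{Cutting towers of number fields}, Ann. Math. Qu\'ebec 45 (2021).

\bibitem{HL} S.~Halperin, J.-M.~Lemaire, \emph{Suites inertes dans les alg\`ebres de Lie gradu\'ees}, Math. Scand. 61 (1987).

\bibitem{KS} H.~Kisilevsky, J.~Sonn, \emph{On the minimal ramification problem for $\ell$-groups}, Compos. Math. 146 (2010).

\bibitem{Ko} H.~Koch, \emph{Galois theory of $p$-extensions}, Springer, 2002.

\bibitem{La} J.~Labute, \emph{Mild pro-$p$-groups and Galois groups of $p$-extensions of $\Q$}, J. reine angew. Math. 596 (2006).

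\bibitem{Ma} C.~Maire, \emph{Some examples of FAB and mild pro-$p$-groups with trivial cup-product}, Kyushu J. Math. 68 (2014).

\bibitem{MS} C.~Maire, K.~Sankara, \emph{On $S$-split $p$-Hilbert class field towers with prescribed Galois groups}, arXiv:2508.07946.

\bibitem{NSW} J.~Neukirch, A.~Schmidt, K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{Oz} M.~Ozaki, \emph{Construction of maximal unramified $p$-extensions with prescribed Galois groups}, Invent. Math. 183 (2011).

\bibitem{Sd} P.~Schmid, \emph{Realizing $2$-groups as Galois groups following Shafarevich and Serre}, Algebra Number Theory 12 (2018).

\bibitem{Sc} A.~Schmidt, \emph{\"Uber Pro-$p$-Fundamentalgruppen markierter arithmetischer Kurven}, J. reine angew. Math. 640 (2010).

\bibitem{Se} J.-P.~Serre, \emph{Topics in Galois theory}, 2nd ed., A K Peters, 2008.

\bibitem{St} R.~Strebel, \emph{Homological methods applied to the derived series of groups}, Comment. Math. Helv. 49 (1974).

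\bibitem{Vo} D.~Vogel, \emph{Mild $p$-class tower groups of imaginary quadratic fields}, arXiv:2608.17072.

\end{thebibliography}

\end{document}
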